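\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bK}{\bar{K}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ind}{I}
\DeclareMathOperator{\Dist}{dist}

\title[Liouville's inequality and the energy condition]
{On Liouville's inequality and the energy condition for birational surface maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
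  We give a short, elementary proof of the theorem of Jonsson and Reschke
  that a birational surface map over a number field, of dynamical degree
  greater than one, has a model on which the Bedford-Diller energy condition
  holds. The proof applies Liouville's inequality halfway along an orbit.
  It works on every algebraically stable model over a number field, and shows
  that the terms of the Bedford-Diller series decay exponentially.
\end{abstract}

\maketitle

\section{Introduction}
Let $f\colon X\dashrightarrow X$ be a birational map of a smooth complex
projective surface, of dynamical degree $\lambda>1$. One would like to construct
a measure of maximal entropy for $f$ by intersecting two invariant currents.
The obstacle is the interaction between the finite sets $\Ind_f$ and
$\Ind_{f^{-1}}$ on which $f$ and $f^{-1}$ are undefined.

The map is \emph{algebraically stable} if no forward orbit starting in
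$\Ind_{f^{-1}}$ reaches $\Ind_f$. By work of Diller and Favre~\cite{DF},
this can always be arranged by blowing up points. Bedford and Diller~\cite{BD}
constructed a mixing and hyperbolic invariant measure under the stronger
hypothesis that these orbits do not approach $\Ind_f$ too quickly:
\begin{equation*}
  \sum_{n\ge0}\lambda^{-n}\log\Dist\big(f^n(x),\Ind_f\big)>-\infty
  \quad\text{for all $x\in\Ind_{f^{-1}}$}.\tag{BD}
\end{equation*}
Here $\Dist$ comes from any Hermitian metric on $X$. Dujardin~\cite{Duj}
showed that this measure has maximal entropy and that saddle periodic points
equidistribute towards it. Condition~(BD) does not follow from algebraic
stability in general~\cite{Fav}, but Jonsson and Reschke~\cite[Theorem~A]{JR}
proved that it can always be achieved for maps with algebraic coefficients.

\smallskip
Our purpose is to give a simpler proof of their theorem.
\begin{thm}[Jonsson-Reschke]\label{ThmA}
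  Suppose that a smooth complex projective surface $X$ and a birational map
  $f\colon X\dashrightarrow X$ of dynamical degree $\lambda>1$ are both defined
  over a number field. Then some birational conjugate of $f$ satisfies~(BD).
\end{thm}
In fact, every algebraically stable conjugate defined over a number field will
do. We deduce this from a bound on the individual terms of the series.
Below, $\Dist_v$ is the projective distance at a place $v$: see~\S\ref{Sheights}.
\begin{thm}\label{ThmB}
  Let $X$ be a smooth projective surface over a number field $K$, let
  $f\colon X\dashrightarrow X$ be a birational map over $K$ of dynamical degree
  $\lambda>1$, and let $v$ be a place of $K$. Suppose that the forward orbit of
  $x\in X(K)$ and the backward orbit of $y\in X(K)$ are well defined.
  Then for each $\beta>\lambda$ there is a constant $C$ such that
  \begin{equation*}
    \log\Dist_v\big(f^n(x),y\big)\ge-C\beta^{n/2}
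  \end{equation*}
  for all $n\ge0$ with $f^n(x)\ne y$.
\end{thm}
\begin{cor}\label{CorC}
  Let $X$, $f$, $v$ and $x$ be as in Theorem~\ref{ThmB}. If $f$ is algebraically
  stable and the points of $\Ind_f$ are $K$-rational, then
  \begin{equation*}
    \sum_{n\ge0}t^{-n}\log\Dist_v\big(f^n(x),\Ind_f\big)>-\infty
    \quad\text{for all $t>\sqrt\lambda$}.
  \end{equation*}
\end{cor}
For $t=\lambda$, and under two further hypotheses on $f$, the corollary
is~\cite[Theorem~5.1]{JR}. Jonsson and Reschke comment that targets other than
$\Ind_f$ are likely to be much harder to treat. Theorem~\ref{ThmB} allows any
algebraic target whose backward orbit is well defined, a restriction that cannot
be dropped (Remark~\ref{Henon}).

\medskip
The proof in~\cite{JR} compares the series in~(BD) with the contribution of one
place to a telescoping sum of heights. These heights are attached to the nef class
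$\theta^+$ with $f^*\theta^+=\lambda\theta^+$. For algebraically stable maps of
$\PP^2$ that argument is already short. In general, however, $\theta^+$ is not
ample. One must then pass to a second model on which $\theta^+$ has an additional
positivity property, classify the dynamics of the curves orthogonal to $\theta^+$,
and use the classification to decompose $\theta^+$ into classes whose heights can
be controlled. The same strategy has been extended by Gauthier and
Vigny~\cite{GV} to certain birational maps of $\PP^k$, and by Li~\cite{Li} to
finitely generated fields.

We use neither $\theta^+$ nor any information about the dynamics of curves.
The naive height of $f^n(x)$ is $O(\beta^n)$, so Liouville's inequality gives
$\log\Dist_v(f^n(x),y)\ge-C\beta^n$. This narrowly fails to prove~(BD).
Suppose, though, that $f^n(x)$ is very close to $y$, and apply $f^{-1}$ to both
points about $n/2$ times. We obtain two distinct points whose heights are only
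$O(\beta^{n/2})$. The expansion at each step is controlled by the height of the
current preimage of $y$, so the distance has grown by a factor of at most
$\exp(C\beta^{n/2})$. Liouville's inequality for the new pair of points then
proves Theorem~\ref{ThmB}.

The idea of pulling back the target before applying a Diophantine inequality
comes from Silverman's work on rational functions~\cite{Sil93}, extended to higher
dimensions by Matsuzawa~\cite{Mat23,Mat24}. There one pulls back a large but fixed
number of times and applies Roth's theorem. Under suitable hypotheses, this shows
that the logarithmic distance is negligible compared with the height of $f^n(x)$,
which is not enough to sum a series like~(BD). What we add is that for a birational
map one can afford to pull back $n/2$ times. Two other ingredients are known
results: the existence of a stable model (Proposition~\ref{stable}) and the upper
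bound for heights along an orbit (Lemma~\ref{growth}). We include short proofs of
both. Thus, apart from the basic properties of $\lambda$ recalled
in~\S\ref{Sdegree}, we rely only on textbook material.
The canonical heights of~\cite[Theorem~D]{JR} play no role, and we do not
reprove their existence.

\medskip
Section~\ref{Sback} collects the background on birational maps and heights.
We prove Theorem~\ref{ThmB} in~\S\ref{Sestimate}, and deduce
Corollary~\ref{CorC} and Theorem~\ref{ThmA} in~\S\ref{Senergy}.

\section{Background}\label{Sback}
Throughout, $K$ is a number field, $X\subset\PP^N_K$ is a smooth, geometrically
irreducible projective surface with hyperplane bundle $H$, and
$f\colon X\dashrightarrow X$ is a birational map over $K$. We write line bundles
additively. The constant $C$ may change from line to line.

\subsection{The dynamical degree}\label{Sdegree}
For $m\in\mathbb{Z}$, the iterate $f^m$ is a morphism away from the finite set
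$\Ind_{f^m}$. As $X$ is a smooth surface, line bundles and their sections extend
uniquely across this set, so both can be pulled back by $f^m$. We obtain an
operator $(f^m)^*$ on the finite-dimensional space $\NS(X_{\bK})_\R$, and the
\emph{dynamical degree} is
\begin{equation*}
  \lambda=\lambda(f):=\lim_{m\to\infty}\|(f^m)^*\|^{1/m}.
\end{equation*}
This limit exists and is invariant under birational conjugacy~\cite{DF}.
Since $(f^m)^*$ and $(f^{-m})^*$ are adjoint for the intersection form,
$\lambda(f^{-1})=\lambda(f)$. We assume that $\lambda>1$.

\subsection{Orbits and algebraic stability}
In this subsection we work over $\bK$. The forward orbit of $x$ is
\emph{well defined} if the sequence $x_0=x$, $x_{n+1}=f(x_n)$ never meets
$\Ind_f$. In that case $f^m$ is regular at $x_n$, with value $x_{n+m}$, for all
$m,n\ge0$. Backward orbits are forward orbits of $f^{-1}$.
Since $f\circ f^{-1}$ is the identity wherever the composition makes sense,
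\begin{equation}\label{retrace}
  \text{if $q\notin\Ind_{f^{-1}}$ and $p:=f^{-1}(q)\notin\Ind_f$,
    then $f(p)=q$.}
\end{equation}
\begin{lemma}\label{symmetric}
  If $f$ is algebraically stable, then the backward orbit of every $y\in\Ind_f$
  is well defined.
\end{lemma}
\begin{proof}
  Otherwise the backward orbit $y=y_0,y_1,\dots,y_n$ stops at a point
  $y_n\in\Ind_{f^{-1}}$. The forward orbit of $y_n$ avoids $\Ind_f$ by stability.
  But by~\eqref{retrace} it runs through $y_n,\dots,y_0$, a contradiction.
\end{proof}
The next result is~\cite[Theorem~0.1]{DF}; see also~\cite{Bir}. We give a version
of the argument of Diller and Favre, which makes it clear that one never has to
leave $\bK$.
\begin{proposition}\label{stable}
  After finitely many blowups of $\bK$-points, $f$ becomes algebraically stable.
\end{proposition}
\begin{proof}
  Choose a smooth projective surface $Y$ and birational morphisms
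  $\pi,g\colon Y\to X$ with $f=g\circ\pi^{-1}$. The Picard numbers satisfy
  $\rho(Y)-\rho(X)\ge0$. If $f$ is not algebraically stable, there is a forward
  orbit $p_0,\dots,p_n$ that starts in $\Ind_{f^{-1}}$ and first meets $\Ind_f$ at
  $p_n$. Its points are necessarily distinct. For $0\le i<n$ pick
  $q_i\in\pi^{-1}(p_i)$, so that $g(q_i)=p_{i+1}$. Let $X'$ be the blowup of $X$ at
  the $n+1$ points $p_i$, and $\sigma\colon Y'\to Y$ the blowup at the $n$ points
  $q_i$.

  The inverse of $\pi\circ\sigma$ is undefined at $p_0,\dots,p_{n-1}$ by
  construction, and at $p_n$ because $p_n\in\Ind_f$. Likewise, the inverse of
  $g\circ\sigma$ is undefined at $p_1,\dots,p_n$ and at $p_0\in\Ind_{f^{-1}}$.
  A birational morphism of smooth projective surfaces factors through the blowup
  of any point where its inverse is undefined~\cite[Proposition~V.5.3]{Har}.
  So both morphisms factor through $X'$, and $Y'$ resolves the lift of $f$ to $X'$.
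  As $\rho(Y')-\rho(X')=\rho(Y)-\rho(X)-1$, this step can be repeated only
  finitely many times.
\end{proof}

\subsection{Heights and distances}\label{Sheights}
For a place $w$ of $K$, let $|\cdot|_w$ be the absolute value extending the usual
or a $p$-adic absolute value on $\Q$, and let $n_w=[K_w:\Q_w]$. For a vector $a$
with entries in $K$, put $\|a\|_w=\max_i|a_i|_w$. The \emph{height} of a
$K$-point $[a]$ of a projective space is
\begin{equation*}
  h([a]):=\sum_wn_w\log\|a\|_w.
\end{equation*}
By the product formula it is independent of the lift $a$, and it is nonnegative
since we may take one coordinate to be $1$.

Fix a place $v$ and write $\|\cdot\|=\|\cdot\|_v$. For $x=[a]$ and $y=[b]$ in
$\PP^N(K)$, set
\begin{equation*}
  \Dist_v(x,y):=\frac{\|a\wedge b\|}{\|a\|\,\|b\|}
  \quad\text{and}\quad
  \delta(x,y):=-\log\Dist_v(x,y),
\end{equation*}
where $a\wedge b=(a_ib_j-a_jb_i)_{i,j}$. Thus $\delta(x,y)=+\infty$ exactly when
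$x=y$. All the arithmetic we need is in the following classical lemma;
compare~\cite[Chapters~1--2]{BG} and~\cite[\S3]{JR}.
\begin{lemma}\label{forms}
  Let $F$ be a finite tuple of homogeneous polynomials of degree $e$ over $K$.
  There is a constant $C$ such that, for all nonzero vectors $a$ over $K$ with
  $F(a)\ne0$:
  \begin{itemize}
  \item[(1)] $h([F(a)])\le e\,h([a])+C$;
  \item[(2)] $\log\big(\|F(a)\|/\|a\|^e\big)\ge-e\,h([a])-C$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Put $u_w=\log(\|F(a)\|_w/\|a\|_w^e)$. The triangle inequality gives
  $u_w\le c_w$, where the constants $c_w\ge0$ depend only on $F$ and vanish for
  all but finitely many $w$. Let $C=\sum_wn_wc_w$. The identity
  \begin{equation*}
    \sum_wn_wu_w=h([F(a)])-e\,h([a])
  \end{equation*}
  gives~(1). Since $h([F(a)])\ge0$, it also gives $n_vu_v\ge-e\,h([a])-C$,
  and~(2) follows as $n_v\ge1$.
\end{proof}
The vector $a\otimes b=(a_ib_j)_{i,j}$ satisfies
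$\|a\otimes b\|_w=\|a\|_w\|b\|_w$ for all $w$, and $a\wedge b$ is a linear function
of it. So~(2) contains \emph{Liouville's inequality}:
\begin{equation}\label{liouville}
  \delta(x,y)\le h(x)+h(y)+C\quad\text{for all distinct $x,y\in\PP^N(K)$}.
\end{equation}

\section{A general distance estimate}\label{Sestimate}
We now prove Theorem~\ref{ThmB}. Algebraic stability is not assumed in this
section.

\subsection{Growth of heights}
The following bound is due to Silverman~\cite{Sil14} for maps of projective space.
For general varieties it was stated by Kawaguchi and Silverman~\cite{KS} and
proved by Matsuzawa~\cite{Mat20}. As in those papers, we pass to a high iterate.
\begin{lemma}\label{growth}
  If the forward orbit of $x\in X(K)$ is well defined and $\beta>\lambda$, then
  $h(f^n(x))=O(\beta^n)$.
\end{lemma}
\begin{proof}
  The classes $(f^m)^*H/\lfloor\beta^m\rfloor$ tend to zero in $\NS(X_{\bK})_\R$,
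  and the ample cone is open. So we can fix $m\ge1$ such that
  $d:=\lfloor\beta^m\rfloor\ge2$ and $A:=dH-(f^m)^*H$ is ample. By Serre's theorems
  we can then fix $k\ge1$ such that $kA$ has sections $\tau_1,\dots,\tau_r$ without
  common zeros, and every section of $kdH$ is the restriction of a homogeneous
  polynomial of degree $kd$.

  The coordinates on $\PP^N$ pull back to sections $s_0,\dots,s_N$ of $(f^m)^*H$,
  and $f^m(p)=[s_0(p):\dots:s_N(p)]$ for $p\in X(K)\smallsetminus\Ind_{f^m}$.
  Given such a point $p$, choose $j$ with $\tau_j(p)\ne0$. The tuple
  $(s_0^k\tau_j,\dots,s_N^k\tau_j)$ is given by polynomials of degree $kd$, and it
  sends $p$ to a point of height $k\,h(f^m(p))$. Lemma~\ref{forms}~(1), applied to
  these $r$ tuples, gives
  \begin{equation*}
    h(f^m(p))\le d\,h(p)+C,
  \end{equation*}
  with $C\ge0$ independent of $p$. As $d\ge2$, we get
  $h(f^m(p))+C\le d(h(p)+C)$. Writing $n=qm+i$ with $0\le i<m$, we conclude that
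  $h(f^n(x))\le d^q\big(h(f^i(x))+C\big)=O(\beta^n)$.
\end{proof}

\subsection{Growth of distances}
Next we bound the cost of one step backwards. What matters is that the error
involves only the height of $y$, and not that of $x$.
\begin{lemma}\label{step}
  There is a constant $C$ such that
  \begin{equation*}
    \delta\big(f(x),y\big)\le\delta\big(x,f^{-1}(y)\big)+C\big(h(y)+1\big)
  \end{equation*}
  for all $x\in X(K)\smallsetminus\Ind_f$ and
  $y\in X(K)\smallsetminus\Ind_{f^{-1}}$.
\end{lemma}
\begin{proof}
  Cover $X\smallsetminus\Ind_{f^{-1}}$ by finitely many Zariski open sets, on each
  of which $f^{-1}$ is given by a nowhere vanishing tuple $G=(G_0,\dots,G_N)$ of
  homogeneous polynomials of equal degree over $K$. From this finite list, pick
  $G$ belonging to an open set that contains $y$.

  Choose lifts $a,b,c\in K^{N+1}$ of $f(x)$, $y$, $x$, respectively, all of norm
  one and with $a_i=1$ for some $i$. The vector $a':=b_ia$ satisfies $\|a'\|\le1$
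  and
  \begin{equation*}
    \|b-a'\|=\max_j|a_ib_j-a_jb_i|_v\le\Dist_v(f(x),y).
  \end{equation*}
  We have $G(a)\wedge c=0$, because this is a Zariski closed condition on
  $x\in X\smallsetminus\Ind_f$ that holds on a dense open set.
  (It may happen that $G(a)=0$.) By homogeneity, $G(a')\wedge c=0$.
  Now $G(b)$ is a lift of $f^{-1}(y)$, and the polynomial map $G$ is Lipschitz on
  the unit ball, so
  \begin{align*}
    \|G(b)\|\cdot\Dist_v(x,f^{-1}(y))
    &=\|G(b)\wedge c\|=\|(G(b)-G(a'))\wedge c\|\\
    &\le2\|G(b)-G(a')\|\le C\Dist_v(f(x),y).
  \end{align*}
  Finally, $\log\|G(b)\|\ge-C(h(y)+1)$ by Lemma~\ref{forms}~(2).
  The result follows on taking logarithms.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmB}}
Write $x_j=f^j(x)$ and $y_j=f^{-j}(y)$ for $j\ge0$. By Lemma~\ref{growth},
applied to $f$ and to $f^{-1}$, both $h(x_j)$ and $h(y_j)$ are $O(\beta^j)$.

Suppose that $x_n\ne y$, and let $l=\lfloor n/2\rfloor$. Then $x_{n-l}\ne y_l$,
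since otherwise $l$ applications of~\eqref{retrace} would give $x_n=y$.
Apply Lemma~\ref{step} to the pairs $(x_{n-j-1},y_j)$ for $0\le j<l$, and then
Liouville's inequality~\eqref{liouville} to the pair $(x_{n-l},y_l)$. This yields
\begin{align*}
  \delta(x_n,y)
  &\le\delta(x_{n-l},y_l)+C\sum_{j=0}^{l-1}\big(h(y_j)+1\big)\\
  &\le h(x_{n-l})+h(y_l)+C+C\sum_{j=0}^{l-1}\big(h(y_j)+1\big)
  =O(\beta^{n/2}),
\end{align*}
as required.\qed

\begin{remark}\label{Henon}
  Some hypothesis on $y$ is necessary. The H\'enon map $f(z,w)=(w,w^2+z)$, viewed
  on $\PP^2$, has $\lambda=2$, and $y=[0:1:0]$ lies in $\Ind_{f^{-1}}$.
  The orbit $(z_n,w_n)$ of $x=(1,2)$ satisfies $w_n\ge z_n^2$ and
  $z_n\ge2^{2^{n-1}}$ for $n\ge1$. At the Archimedean place of $\Q$ we therefore
  have $\log\Dist_v(f^n(x),y)=\log(z_n/w_n)\le-2^{n-1}\log2$.
\end{remark}

\section{The energy condition}\label{Senergy}
\subsection{Proof of Corollary~\ref{CorC}}
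There is nothing to prove if $\Ind_f$ is empty. Otherwise, choose $\beta$ with
$\lambda<\beta<t^2$. Each of the finitely many points $y\in\Ind_f$ has a
well-defined backward orbit, by Lemma~\ref{symmetric}, and none of them lies on the
forward orbit of $x$. Hence Theorem~\ref{ThmB} gives
\begin{equation*}
  t^{-n}\log\Dist_v\big(f^n(x),\Ind_f\big)\ge-C\big(\sqrt\beta/t\big)^n
\end{equation*}
for all $n\ge0$, and the right-hand side is summable.\qed

\subsection{Proof of Theorem~\ref{ThmA}}
Let $X$ and $f$ be defined over the number field $K\subset\C$. By
Proposition~\ref{stable}, after a birational conjugacy and a finite extension of
$K$ inside $\C$, we may assume that $f$ is algebraically stable and that all points
of $\Ind_f\cup\Ind_{f^{-1}}$ are $K$-rational. Let $v$ be the place given by the
inclusion $K\subset\C$.

Up to bounded factors, $\Dist_v$ is the Fubini-Study distance on $\PP^N(\C)$.
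On the compact submanifold $X(\C)$, that distance is comparable to the distance
$\Dist$ of any Hermitian metric. By stability, every $x\in\Ind_{f^{-1}}$ has a
well-defined forward orbit. Since $\lambda>\sqrt\lambda$, we may take $t=\lambda$
in Corollary~\ref{CorC}, and we obtain~(BD).\qed

\end{document}
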